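# Denoising Sparse Signals on the Sphere: Optimal Rates in Polynomial Time Without Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal made of $K$ spikes on the sphere is observed through a lowpass kernel of bandwidth $L$, in Gaussian noise of level $\sigma$. We give a polynomial-time algorithm that reconstructs the filtered signal with squared error $O(\sigma^2K\log(eL^2/K))$. The spikes may be arbitrarily close, their complex amplitudes are unrestricted, and $K$ may be as large as $L^2$. The bound holds with a single absolute constant for all kernels whose spectrum is nonincreasing and log-concave, including the ideal lowpass, Poisson and diffusion kernels. When the effective bandwidth of the kernel is comparable to $L$, no estimator has a better rate, whatever its running time. The algorithm tolerates model mismatch and can adapt to an unknown $K$. We apply it to diffusion sources with unknown release times.

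**Index Terms:** Sphere, finite rate of innovation, denoising, minimax risk, structured low-rank approximation, spherical harmonics.

## I. Introduction

Point sources are often observed on a sphere. Stars, distant loudspeakers and pollutant releases can all be modeled as spikes, which an instrument or a physical process blurs before they are sampled. Dokmanić and Lu [1] showed that $K$ generic spikes can be computed exactly from noiseless samples once the bandwidth reaches $K+\sqrt K$. They closed by asking for better ways to remove noise, and remarked that Cadzow's method [2], the usual tool on the line, seems harder to use on the sphere.

A parameter count suggests what to hope for. The observation has $L^2$ noisy coefficients, but the signal has only $O(K)$ parameters. Denoising should therefore reduce the noise energy from about $\sigma^2L^2$ to about $\sigma^2K$, with a logarithmic charge for the unknown locations.

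The difficulty is computational. Fitting spikes by least squares is nonconvex. Nearby spikes with large, almost cancelling amplitudes form multipoles, and the condition numbers in the usual analyses then become unbounded. For general ill-conditioned dictionaries, there is complexity-theoretic evidence that efficient sparse estimators cannot attain the optimal prediction error [3].

We prove that denoising spikes on the sphere has no such computational gap. A short sequence of convex programs attains the minimax rate, uniformly over all locations and amplitudes.

### A. Prior Art

Finite rate of innovation (FRI) sampling was introduced in [4] and developed on the sphere in [5], [1], [6]. Kunis, Möller and von der Ohe [7] analyzed a spherical Prony method based on low-rank moment matrices. The guarantees of these papers concern exact data.

Guarantees in noise generally assume separated sources. This is the case for convex super-resolution of signed spikes on the sphere [8], for near-minimax atomic norm denoising on the line [9], and for the recent multidimensional MUSIC theory [10].

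The closest results without separation come from the adaptive filters of Juditsky and Nemirovski [11]; see also [12]. For $K$ exponentials observed at $N$ consecutive integers, Ostrovskii [13] obtained a tractable estimator with squared error
$$O\big(\sigma^2K\log(eN)\log^2(eK)\log(eN/K)\big).$$
These filters rely on shift invariance of the coefficient array, which spherical harmonic spectra lack. A nonflat kernel adds a second difficulty, because dividing it out makes the noise highly nonuniform.

Our proof uses several known ideas. The penalty is the truncated nuclear norm of Hu et al. [14], and its one-step analysis follows the pattern of nuclear norm oracle inequalities [15]. Our weights are motivated by the description of Schatten-class Hankel operators through decompositions that refine towards the edge of the spectrum. This goes back to Peller [16] and was developed for convex domains by Peng and by Bampouras and Perfekt; see [17].

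### B. Outline and Main Contributions

Section II sets up the problem. Section III gives the main theorem, the algorithm and a minimax lower bound. The new ingredient is a weighted data matrix that has low rank on spikes and represents noise efficiently at every degree, including those at the edge of the band. Section IV treats diffusion sources and kernels that are merely monotone. The estimates for the data matrix are proved in the Appendix.

## II. Harmonic Analysis on the Sphere and Problem Formulation

All constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the operator, Frobenius and nuclear norms.

### A. Spherical Harmonics

We normalize surface measure on $\mathbb S^2$ to have mass one. Let $H_\ell$ be the space of spherical harmonics of degree $\ell$. It has dimension $2\ell+1$ and reproducing kernel $(2\ell+1)P_\ell(\xi\cdot\eta)$, where $P_\ell$ is the Legendre polynomial. On $H_\ell$, the operator $-\Delta$ has eigenvalue $\Lambda_\ell=\ell(\ell+1)$.

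We write $v_\ell$ for the component in $H_\ell$ of a function or measure $v$. The bandlimited space $\Pi_L=\bigoplus_{\ell<L}H_\ell$ has dimension $L^2$ and carries the $L^2$ norm.

### B. Products of Harmonics

Define $T_{jk}(v):H_k\to H_j$ by $Z\mapsto(vZ)_j$, and put
$$c_{jk\ell}=\frac12\int_{-1}^1P_jP_kP_\ell,\qquad \gamma_{jk\ell}=(2j+1)(2k+1)c_{jk\ell}.$$
Expanding the product of two reproducing kernels by $P_jP_k=\sum_\ell(2\ell+1)c_{jk\ell}P_\ell$ gives
$$\langle T_{jk}(v),T_{jk}(w)\rangle_F=\sum_\ell\gamma_{jk\ell}\langle v_\ell,w_\ell\rangle. \tag{1}$$
Evaluating the same expansion at $1$ gives
$$\sum_\ell(2\ell+1)c_{jk\ell}=1. \tag{2}$$

The coefficient $c_{jk\ell}$ is symmetric in its indices. It vanishes unless the triple is *admissible*, meaning that $|j-k|\le\ell\le j+k$ and $j+k+\ell=2s$ is even. For admissible triples, Adams' formula [18] states that
$$c_{jk\ell}=\frac{A_{s-j}A_{s-k}A_{s-\ell}}{(2s+1)A_s},\qquad A_i=4^{-i}\binom{2i}{i}\asymp(i+1)^{-1/2}.$$
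With $u=j+k$, $E_1=\ell+j-k+1$ and $E_2=\ell+k-j+1$, this reads
$$\gamma_{jk\ell}\asymp\frac{(j+1)(k+1)}{\sqrt{(u+1)(u-\ell+1)E_1E_2}}. \tag{3}$$

### C. Problem Formulation

A kernel $h$ of bandwidth $L$ acts by $f*h=\sum_{\ell<L}h_\ell f_\ell$, with known nonzero scalars $h_\ell$. We call it a *log-concave lowpass kernel* if
$$|h_0|\ge\dots\ge|h_{L-1}|,\qquad |h_\ell|^2\ge|h_{\ell-1}h_{\ell+1}|\quad(0<\ell<L-1).$$
Examples are $h_\ell=1$, $1-\ell/L$, $(1-\ell^2/L^2)^a$ with $a>0$, $r^\ell$ with $0<r<1$, and $e^{-\tau\Lambda_\ell}$ with $\tau>0$. The signal model is
$$\mathcal S_K=\Big\{f*h:\ f=\sum_{i=1}^K\alpha_i\delta_{\xi_i},\ \alpha_i\in\mathbb C,\ \xi_i\in\mathbb S^2\Big\}.$$

We observe $y=x+g$, where $x\in\Pi_L$ and $g$ is a centered Gaussian vector in $\Pi_L$ satisfying
$$\mathbb E\,(\operatorname{Re}\langle g,v\rangle)^2\le\sigma^2\|v\|^2\qquad(v\in\Pi_L). \tag{4}$$
The level $\sigma>0$ is known. The noise is *white* if equality holds for every $v$. The task is to estimate $x$.

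This covers spatial sampling. Suppose that $x$ is sampled at $\psi_1,\dots,\psi_N$, with independent Gaussian errors of variance at most $s^2$ in each real and imaginary part. If $\sum_n|v(\psi_n)|^2\ge aN\|v\|^2$ on $\Pi_L$, then the linear least-squares fit $y$ satisfies (4) with $\sigma^2=s^2/(aN)$.

## III. Denoising Spherical FRI Signals

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $h$ be a log-concave lowpass kernel of bandwidth $L$, and let $1\le K\le L^2$. For every $x\in\Pi_L$ and $t\ge0$, the output of Algorithm 1 satisfies*
$$\|\hat x-x\|\le\operatorname{dist}(x,\mathcal S_K)+C\sigma\Big(\sqrt{K\log(eL^2/K)}+\sqrt t\Big) \tag{5}$$
*with probability at least $1-e^{-t}$. The algorithm performs $O((L^2/K)\log\log(19L^2))$ singular value decompositions of matrices with $O(L^2)$ rows and columns, and polynomially many further arithmetic operations.*

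In particular, $\mathbb E\|\hat x-x\|^2\lesssim\sigma^2K\log(eL^2/K)$ on $\mathcal S_K$. Neither the error bound nor the operation count depends on the amplitudes.

For the converse, define the effective number of resolution cells,
$$N_h=\sum_{\ell<L}(2\ell+1)|h_\ell/h_0|^2.$$

**Theorem 2.** *In the same setting, with white noise, every estimator satisfies*
$$\sup_{x\in\mathcal S_K}\mathbb E\|\hat x-x\|^2\gtrsim\sigma^2K\log(e+N_h/K).$$

Thus Algorithm 1 is minimax optimal for every $K$ when $N_h\asymp L^2$, as for the ideal kernel. For rapidly decaying kernels, it is optimal up to a factor depending on $\varepsilon$ whenever $K\le N_h^{1-\varepsilon}$ and $L\le N_h^{1/\varepsilon}$.

We first build the data matrix and state its three properties.

### A. Two Length Scales of the Kernel

Set $\varphi(p)=-2\log|h_p|$ for $0\le p<L$, and $\varphi(p)=+\infty$ for $p\ge L$. This sequence is convex and nondecreasing. The first scale is the distance over which the kernel loses a constant factor:
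$$\mu(p)=\min\{s\ge1:\varphi(p+s)-\varphi(p)>1\},\qquad L_*=\mu(0).$$

For the second scale, partition $\{0,\dots,L-1\}$ into *pieces*. Working from the left, take each piece to be the longest interval on which $\varphi$ stays within $1$ of its chord. For $p$ in the piece $[a,b]$, let
$$d_-(p)=p-a+1,\qquad d_+(p)=b-p+1,\qquad d=\min(d_-,d_+).$$

We use three weight sequences:
$$\beta_\pm=(d_\pm+\mu)^{-1/2}\mu^{-1/4},\qquad \beta_0=\mu^{-3/4}\,\mathbf 1_{\{d\le2\mu\}}. \tag{6}$$
For the ideal kernel there is one piece, and $\beta_+(p)$ is proportional to $(L-p)^{-3/4}$. This compensates for the small number of products that reach the highest degrees.

### B. The Data Matrix

The data matrix of $v\in\Pi_L$ is a direct sum of seven block matrices. The first has block rows $0\le j\le(L_*-1)/2$, block columns $0\le k\le L_*/2$, and blocks
$$\mathcal D^{\rm low}_{jk}v=\frac{h_0}{L_*}\sum_\ell\frac{T_{jk}(v_\ell)}{h_\ell}. \tag{7}$$

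The other six are indexed by $\epsilon\in\{+,-,0\}$ and a parity $r\in\{0,1\}$. Their block rows and columns are the integers $p,q\in[0,L-1]$ of parity $r$. With $j=(p-r)/2$ and $k=(q+r)/2$, set
$$\mathcal D^{\epsilon,r}_{pq}v=\frac{\sqrt{|h_ph_q|\,\beta_\epsilon(p)\beta_\epsilon(q)}}{((j+1)(k+1))^{1/8}}\sum_\ell\chi_{jk\ell}\frac{T_{jk}(v_\ell)}{h_\ell}, \tag{8}$$
where
$$\chi_{jk\ell}=1+\frac{2(\Lambda_\ell-\Lambda_j-\Lambda_k)}{(2j+1)(2k+1)}=\frac{(2E_1-1)(2E_2-1)+1}{2(2j+1)(2k+1)}. \tag{9}$$
The factor $\chi$ cancels the singularity of (3) at $\ell=|j-k|$, at the cost of tripling the rank.

Let $\mathcal Dv$ be the direct sum of these seven matrices, multiplied by a constant $c_0>0$. It has at most $7L^2$ rows and at most $7L^2$ columns.

**Lemma 1.** *If $z\in\mathcal S_K$, then $\operatorname{rank}\mathcal Dz\le19K$.*

*Proof.* Write $z=f*h$, and take $Y\in H_j$ and $Z\in H_k$. Every block has $j+k<L$, so $Z\bar Y\in\Pi_L$ and
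$$\sum_\ell\langle T_{jk}(f_\ell)Z,Y\rangle=\int Z\bar Y\,df.$$
Each spike therefore contributes rank at most one to (7).

Next, $-\Delta(Z\bar Y)=(\Lambda_j+\Lambda_k)Z\bar Y-2\nabla Z\cdot\nabla\bar Y$. Hence
$$\sum_\ell\chi_{jk\ell}\langle T_{jk}(f_\ell)Z,Y\rangle=\int\Big(Z\bar Y-4\,\frac{\nabla Z}{2k+1}\cdot\frac{\nabla\bar Y}{2j+1}\Big)df.$$
The prefactor in (8) only scales rows and columns. Since the tangent plane has dimension two, each spike contributes rank at most three to each of the six matrices. ∎

**Lemma 2.** *For a sufficiently small absolute constant $c_0$, we have $\|\mathcal Dv\|_F\le\|v\|$ for all $v\in\Pi_L$.*

Fix such a $c_0$. The next lemma represents the noise by a matrix other than $\mathcal Dg$, whose variance is bounded in every row and column. This matrix is used only in the analysis.

**Lemma 3.** *There are an absolute constant $\kappa$ and a linear map $\mathcal B$ such that, for all $v,w\in\Pi_L$,*
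$$\langle\mathcal Bw,\mathcal Dv\rangle_F=\langle w,v\rangle,\qquad\|\mathcal Bw\|_F\le\kappa\|w\|.$$
*Moreover, if $B_i=\mathcal Be_i$ for an orthonormal basis $(e_i)$ of $\Pi_L$, then*
$$\Big\|\sum_iB_iB_i^*\Big\|\le\kappa^2,\qquad\Big\|\sum_iB_i^*B_i\Big\|\le\kappa^2.$$

Lemmas 2 and 3 are proved in Appendices B and C.

### C. Reconstruction by Truncated Nuclear Norms

Set
$$R=19K,\qquad n=19L^2,\qquad\lambda=2\sigma\kappa\sqrt{\log(en/R)},\qquad\rho=\lambda\sqrt R.$$

> **Algorithm 1: Spherical Sparse Denoising**
>
> Start with $x_0=y$, and let $I=\lceil\log_2\log_2n\rceil$. For $i=0,\dots,I-1$:
>
> 1. Compute a best approximation of $\mathcal Dx_i$ of rank at most $R$ by truncated SVD. Let $P$ and $Q$ project onto the orthogonal complements of its left and right singular spaces. Put $\mathcal Az=P(\mathcal Dz)Q$.
> 2. Starting from $W=0$, repeat $\lceil n/R\rceil$ times: replace $W$ by $W+\mathcal A(y-\mathcal A^*W)$, then clip its singular values at $\lambda$.
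> 3. Set $x_{i+1}=y-\mathcal A^*W$.
>
> Return $\hat x=x_I$.

Steps 2 and 3 approximate the solution of the convex program
$$z^\star=\arg\min_z\ \tfrac12\|y-z\|^2+\lambda\|\mathcal Az\|_*. \tag{10}$$
Indeed, by duality, $z^\star$ is the point of least norm in the convex set $\{y-\mathcal A^*W:\|W\|\le\lambda\}$. Step 2 is projected gradient descent on $\frac12\|y-\mathcal A^*W\|^2$, whose gradient is 1-Lipschitz by Lemma 2. After $s$ steps, the objective gap is at most $\|W^\star\|_F^2/(2s)\le\lambda^2n/(2s)$, where $W^\star$ is a minimizer [19, Theorem 3.1]. Consequently,
$$\|x_{i+1}-z^\star\|^2\le\|x_{i+1}\|^2-\|z^\star\|^2\le\rho^2. \tag{11}$$

The noise enters through a single random variable. Let $T(g)$ be the Frobenius distance from $\mathcal Bg$ to $\{W:\|W\|\le\lambda\}$. By Lemmas 2 and 3,
$$\operatorname{Re}\langle g,v\rangle\le\lambda\|\mathcal Dv\|_*+T(g)\|v\|\qquad(v\in\Pi_L). \tag{12}$$

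**Lemma 4.** *With probability at least $1-e^{-t}$, we have $T(g)\le\sigma\kappa(\sqrt R+\sqrt{2t})$.*

*Proof.* Suppose first that $g$ is white. For Hermitian matrices $M_i$ and independent standard Gaussians $\zeta_i$, the matrix Laplace transform bound [20] states that
$$\mathbb E\operatorname{tr}\exp\Big(\sum\zeta_iM_i\Big)\le\operatorname{tr}\exp\Big(\tfrac12\sum M_i^2\Big).$$
Apply it to the Hermitian dilation of $\theta\mathcal Bg$, treating the real and imaginary coordinates of $g$ separately. By Lemma 3, the singular values $s_a$ of $\mathcal Bg$ satisfy
$$\mathbb E\sum_ae^{\theta s_a}\le ne^{\theta^2\sigma^2\kappa^2}.$$
Now $T^2=\sum_a(s_a-\lambda)_+^2$ and $(s-\lambda)_+^2\le2\theta^{-2}e^{\theta(s-\lambda)}$. Taking $\theta=\lambda/(2\sigma^2\kappa^2)$ gives $\mathbb ET^2\le\sigma^2\kappa^2R$.

Any noise satisfying (4) becomes white after adding a suitable independent centered Gaussian vector. Since $T$ is convex, Jensen's inequality gives $\mathbb ET\le\sigma\kappa\sqrt R$ in general. Finally, $T$ is $\kappa$-Lipschitz, so Gaussian concentration proves the claim. ∎

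*Proof of Theorem 1.* Fix $z\in\mathcal S_K$, and write
$$b=\|z-x\|,\qquad\delta_i=(\|x_i-x\|-b)_+,\qquad T=T(g).$$
Consider one round. Put $v=z^\star-z$ and $\pi(w)=\|\mathcal Aw\|_*$. The objective in (10) is 1-strongly convex, so comparing $z^\star$ with $z$ gives
$$\|z^\star-x\|^2+\|v\|^2\le b^2+2\operatorname{Re}\langle g,v\rangle+2\lambda\big(\pi(z)-\pi(z^\star)\big). \tag{13}$$

The matrix $\mathcal Dv-P(\mathcal Dv)Q$ has rank at most $2R$ and Frobenius norm at most $\|v\|$. Thus (12) implies
$$\operatorname{Re}\langle g,v\rangle\le(T+\sqrt2\rho)\|v\|+\lambda\pi(z^\star)+\lambda\pi(z). \tag{14}$$

By Lemma 1, $\mathcal Dz$ competes in the rank-$R$ approximation of $\mathcal Dx_i$. Hence $\|\mathcal Ax_i\|_F\le\|x_i-z\|$. Since $\mathcal Az$ also has rank at most $R$,
$$\pi(z)\le\sqrt R\,\|\mathcal Az\|_F\le2\sqrt R\,\|x_i-z\|\le2\sqrt R\,(\delta_i+2b). \tag{15}$$
This bound needs no gap between singular values, which is why no separation is required.

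Insert (14) and (15) into (13), and maximize over $\|v\|$. We obtain
$$\|z^\star-x\|^2\le(b+8\rho)^2+(T+\sqrt2\rho)^2+8\rho\delta_i.$$
With $U=T+11\rho$, inequality (11) now gives
$$\delta_{i+1}\le U+\sqrt{U\delta_i}.$$

Taking $v=g$ in (12) shows that $\delta_0\le\|g\|\le T+\lambda\sqrt n\le Un$. By induction, $\delta_i\le4Un^{2^{-i}}$, and so $\delta_I\le8U$. This holds for every $z\in\mathcal S_K$, so
$$\|\hat x-x\|\le\operatorname{dist}(x,\mathcal S_K)+8T+88\rho.$$
Lemma 4 yields (5). The operation count is read off from the algorithm. ∎

### D. Unknown Number of Spikes

The algorithm in [1] takes $K$ as an input. Lepski's selection method [21] removes that requirement here. Fix $t\ge0$, and let
$$r_K=2C\sigma\big(\sqrt{K\log(eL^2/K)}+\sqrt t\big).$$
Run Algorithm 1 for every $K\le L^2$, obtaining $\hat x_K$. Let $\hat K$ be the least $K$ such that $\|\hat x_K-\hat x_{K'}\|\le4r_{K'}$ for all $K'\ge K$.

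**Corollary 1.** *With probability at least $1-e^{-t}$,*
$$\|\hat x_{\hat K}-x\|\le9\min_{1\le K\le L^2}\big(\operatorname{dist}(x,\mathcal S_K)+r_K\big).$$

*Proof.* Put $b_K=\operatorname{dist}(x,\mathcal S_K)$. Apply (5) with $t+K$ in place of $t$, and take a union bound. With the stated probability, $\|\hat x_K-x\|\le b_K+r_K$ for all $K$.

Let $K_0$ be the least $K$ with $b_K\le r_K$. It exists because filtered spikes span $\Pi_L$, so that $b_{L^2}=0$. Since $b_K$ is nonincreasing and $r_K$ is nondecreasing, $K_0$ passes the test. Hence $\hat K\le K_0$, and the error is at most $6r_{K_0}$.

For $K\ge K_0$ we have $r_K\ge r_{K_0}$. For $K<K_0$ we have $b_K>r_{K_0-1}\ge r_{K_0}/\sqrt2$. ∎

### E. Minimax Lower Bound

*Proof of Theorem 2.* The unit vectors $a_\xi=\delta_\xi*h/\|\delta_\xi*h\|$ satisfy $\|\int a_\xi a_\xi^*\,d\xi\|=1/N_h$. By the law of large numbers, some finite average of the $a_\xi a_\xi^*$ has norm at most $2/N_h$.

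The restricted invertibility theorem [22] states that, if such an average has norm at most $1/N$, then some $\lfloor N/4\rfloor$ of the vectors satisfy
$$\Big\|\sum c_ia_i\Big\|^2\ge\tfrac14\sum c_i^2\qquad(c_i\in\mathbb R).$$
We thus have $M=\lfloor N_h/8\rfloor$ such vectors.

Suppose that $q=\lfloor M/K\rfloor\ge64$. Form $K$ disjoint groups of $q$ vectors. In each group, independently choose a uniform vector and a uniform sign. Let $x$ be $\theta$ times their signed sum, where $\theta^2=\frac14\sigma^2\log(q/2)$. The mutual information obeys
$$\mathsf I(x;y)\le\frac{\mathbb E\|x\|^2}{2\sigma^2}=\frac K8\log(q/2).$$

Two such signals in a common ball of radius $\theta\sqrt K/4$ differ in at most $K/2$ groups. Every such ball therefore has prior mass at most $p_0=2^K(2q)^{-K/2}=(2/q)^{K/2}$. By Fano's inequality for approximate recovery [23],
$$\mathbb P\big(\|\hat x-x\|\le\theta\sqrt K/4\big)\le\frac{\mathsf I(x;y)+\log2}{\log(1/p_0)}\le\frac14+\frac25.$$
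The risk is thus $\gtrsim\sigma^2K\log q$, as required.

If $q<64$, then $\log(e+N_h/K)\lesssim1$. The model contains a complex subspace of dimension $K$, on which the minimax risk is $2\sigma^2K$. ∎

## IV. Applications

### A. Diffusion Sources with Unknown Release Times

Sources released simultaneously, as in [1], are seen through the kernel $h_\ell=e^{-\tau\Lambda_\ell}$, and Theorem 1 applies directly. Suppose instead that the sources have unknown ages $\tau_i\in[\tau,a\tau]$, so that
$$x_\ell=\sum_{i=1}^K\alpha_ie^{-\tau_i\Lambda_\ell}(\delta_{\xi_i})_\ell,\qquad\ell<L.$$

**Proposition 1.** *Let $A=L\sum_i|\alpha_i|/\sigma$. The estimator of Corollary 1, run with $h_\ell=e^{-\tau\Lambda_\ell}$, satisfies*
$$\|\hat x_{\hat K}-x\|^2\lesssim\sigma^2\big(Ka^2\log^2(e+A)\log(eL)+t\big)$$
*with probability at least $1-e^{-t}$. It does not use $K$, $a$, $A$ or the individual ages.*

*Proof.* The Laguerre polynomials satisfy $|\mathsf L_j(s)|\le e^{s/2}$ for $s\ge0$. With $r=1-\tau/\tau_i$, their generating function gives
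$$e^{-(\tau_i-\tau)\Lambda}=(1-r)\sum_{j\ge0}r^j\mathsf L_j(\tau\Lambda).$$
Keep the first $J=\lceil a\log(e+A)\rceil$ terms. After multiplication by $e^{-\tau\Lambda}$, the remainder is at most $e^{-J/a}$. The truncation therefore changes $x$ by at most $e^{-J/a}L\sum_i|\alpha_i|\le\sigma$ in norm.

Each source has now been replaced by a differential operator of order at most $2J-2$ applied to $\delta_{\xi_i}$. By finite differences in local coordinates, this is a limit of combinations of at most $4J^2$ spikes. Apply Corollary 1 with sparsity $\min(4J^2K,L^2)$. ∎

### B. Kernels That Are Only Monotone

**Proposition 2.** *Suppose only that $|h_\ell|$ is nonincreasing, and put $J=1+\lfloor\log_2|h_0/h_{L-1}|\rfloor$. Then a polynomial-time estimator has risk $\lesssim J\sigma^2K\log(eL^2/K)$ on $\mathcal S_K$.*

*Proof.* For $0\le i\le J$, let $L_i$ count the degrees with $|h_\ell|>2^{-i}|h_0|$. Whenever $L_i>L_{i-1}$, multiply $y_\ell$ by $2^{-i}h_0/h_\ell$ for $\ell<L_i$. This gives an observation through a flat kernel, and (4) still holds.

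Apply Theorem 1 with sparsity $\min(K,L_i^2)$. Keep the degrees $L_{i-1}\le\ell<L_i$ and undo the multiplication, which amplifies their error by at most two. Summing over $i$ proves the claim. ∎

## V. Conclusion

Filtered spikes on the sphere can be denoised in polynomial time at the rate $\sigma^2K\log(eL^2/K)$, with no assumption on their configuration. For kernels of full effective bandwidth this rate is optimal. It answers the denoising question of [1] in the minimax sense.

The guarantee concerns the filtered signal. The output is a bandlimited function rather than a list of $K$ spikes, and individual locations and amplitudes cannot be estimated uniformly without further assumptions. We have not optimized the constants or the running time. For rapidly decaying kernels outside the range stated after Theorem 2, the correct logarithmic factor remains open.

## Appendix

### A. Properties of the Length Scales

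By convexity, $\mu$ is nonincreasing. By monotonicity of $\varphi$, the sequence $p+\mu(p)$ is nondecreasing. Hence $\mu$ is 1-Lipschitz. So is $d$, which equals one on both sides of each boundary between pieces.

Suppose that $\varphi$ is within $A\ge1$ of an affine function on $[u,w]\subset[0,L-1]$. We claim that
$$\frac1{\mu(q)}\lesssim A\Big(\frac1{\mu(u)}+\frac1{w-q+1}\Big),\qquad u\le q\le w. \tag{16}$$
This is immediate if $\mu(u)=1$ or $\mu(q)>w-q$. Otherwise, let $s$ be the slope of the affine function, and put $m=\min(\mu(u)-1,w-u)\ge1$. Since $\varphi(u+m)-\varphi(u)\le1$, we have $s\le3A/m$. By convexity,
$$\frac1{\mu(q)}<\frac{\varphi(w)-\varphi(q)}{w-q}\le s+\frac{2A}{w-q},$$
which proves (16).

We will also use the elementary bound
$$\sum_{m=1}^Mm^{-\theta}(M+1-m)^{\theta-1}\lesssim1,\qquad\theta\in\{\tfrac14,\tfrac12\}. \tag{17}$$

### B. Energy of the Data Matrix

We prove Lemma 2. By (1), each block in (7) or (8) has squared Frobenius norm $\sum_\ell V(\ell)\|v_\ell\|^2$, for certain weights $V(\ell)\ge0$. We must bound the sum of $V(\ell)$ over all blocks, uniformly in $\ell$.

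In (7), only degrees $\ell<L_*$ occur, and
$$V_{jk}(\ell)\asymp\gamma_{jk\ell}/L_*^2. \tag{18}$$
By (2), $\sum_k\gamma_{jk\ell}\le2j+1$. The sum over these blocks is therefore $O(1)$.

In (8), we have $u=j+k=(p+q)/2$ and
$$V_{pq}(\ell)=\beta_\epsilon(p)\beta_\epsilon(q)\,e^{-(\varphi(p)+\varphi(q)-2\varphi(u))/2}\,e^{-(\varphi(u)-\varphi(\ell))}\,\omega_{jk\ell}. \tag{19}$$
Here $\omega_{jk\ell}=\chi_{jk\ell}^2\gamma_{jk\ell}((j+1)(k+1))^{-1/4}$. For admissible triples, (3) and (9) give
$$\omega_{jk\ell}\asymp\frac{(E_1E_2)^{3/2}}{((j+1)(k+1))^{5/4}\sqrt{(u+1)(u-\ell+1)}}\lesssim\frac1{\sqrt{u-\ell+1}}, \tag{20}$$
because $E_1\le2j+1$ and $E_2\le2k+1$.

*Step 1: fixed midpoint.* Fix $u$. For $0\le s\le\min(u,L-1-u)$, put $p=u-s$, $q=u+s$ and $G(s)=\varphi(p)+\varphi(q)-2\varphi(u)$. We show that
$$\sum_s\beta_\epsilon(p)\beta_\epsilon(q)e^{-G(s)/2}\lesssim\mu(u)^{-1/2}. \tag{21}$$
The sequence $G$ is nondecreasing. For an integer $i\ge1$, let $D$ be the largest $s$ with $G(s)\le i$. Since $\sum_i i^2e^{-i/2}$ converges, it suffices to prove
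$$\sum_{s=0}^D\beta_\epsilon(p)\beta_\epsilon(q)\lesssim i^2\mu(u)^{-1/2}. \tag{22}$$

Subtract from $\varphi$ a supporting line at $u$, and call the result $\psi$. Then $\psi\ge0$, it is monotone on each side of $u$, and $\psi(u-D)+\psi(u+D)\le i$.

Suppose that two consecutive pieces start at $a<a'$, on the same side of $u$. By maximality of the first piece, $\psi$ departs from its chord on $[a,a']$ by more than one. Hence $|\psi(a')-\psi(a)|>1$. It follows that at most $i+2$ pieces start in $[u-D,u+D]$. The range $0\le s\le D$ thus splits into $O(i)$ runs, on each of which $p$ and $q$ stay in fixed pieces.

Let $\epsilon=\pm$. By (16),
$$\mu(q)^{-1/4}\lesssim i\big(\mu(u)^{-1/4}+(D-s+1)^{-1/4}\big).$$
Since $\mu(p)\ge\mu(u)$, we also have
$$\beta_\epsilon(p)\le\min\big\{d_\epsilon(p)^{-1/2}\mu(u)^{-1/4},\ d_\epsilon(p)^{-1/4}\mu(u)^{-1/2}\big\}.$$
Together these give
$$\beta_\epsilon(p)\beta_\epsilon(q)\lesssim\frac{i}{\sqrt{\mu(u)\,d_\epsilon(q)}}\Big(d_\epsilon(p)^{-1/2}+d_\epsilon(p)^{-1/4}(D-s+1)^{-1/4}\Big).$$
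Number the values of $s$ in a run by $m=1,\dots,M$. Then $D-s+1\ge M+1-m$. For $\epsilon=+$, we have $d_+(p)\ge m$ and $d_+(q)\ge M+1-m$. For $\epsilon=-$, these two bounds are interchanged. In either case, (17) bounds the contribution of the run by $O(i\mu(u)^{-1/2})$.

Now let $\epsilon=0$. Then $\beta_0(p)\le\mu(u)^{-3/4}$. Also $\beta_0(q)\lesssim d(q)^{-3/4}$, and $\beta_0(q)$ vanishes unless $d(q)\le2\mu(u)$. Each value of $d$ occurs at most twice in a piece, so a run contributes $O(\mu(u)^{-3/4}\mu(u)^{1/4})$.

Summing over runs proves (22), and hence (21).

*Step 2: summing the midpoints.* By (19)–(21),
$$\sum_{p,q}V_{pq}(\ell)\lesssim\sum_{u=\ell}^{L-1}\frac{e^{-(\varphi(u)-\varphi(\ell))}}{\sqrt{\mu(u)(u-\ell+1)}}.$$
For each integer $i\ge0$, the $u\ge\ell$ with $i\le\varphi(u)-\varphi(\ell)<i+1$ form an interval $[u_0,u_1]$, possibly empty. On it, $\mu(u)\ge u_1-u+1$ and $u-\ell+1\ge u-u_0+1$. By (17), its contribution is $O(e^{-i})$. Summing over $i$ proves Lemma 2. ∎

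### C. Representation of the Noise

We prove Lemma 3. For each degree $\ell$, we will choose a set $\mathcal W_\ell$ of blocks, all in one of the seven summands, such that
$$S_\ell:=\sum_{\mathcal W_\ell}V(\ell)\gtrsim1. \tag{23}$$
We also require that every block row, of harmonic degree $j$, satisfy
$$\sum_\ell\frac{2\ell+1}{2j+1}\sum_{\mathcal W_\ell\,\cap\,\text{row}}V(\ell)\lesssim1, \tag{24}$$
and likewise every block column.

These two conditions imply the lemma. Define $\mathcal Bv_\ell$ by keeping only the blocks of $\mathcal Dv_\ell$ in $\mathcal W_\ell$ and dividing by $c_0^2S_\ell$. Extend linearly. By (1),
$$\langle\mathcal Bw,\mathcal Dv\rangle_F=\langle w,v\rangle,\qquad\|\mathcal Bw\|_F^2=\sum_\ell\frac{\|w_\ell\|^2}{c_0^2S_\ell}\lesssim\|w\|^2.$$

The map $\mathcal B$ is equivariant under rotations, so $\sum_iB_iB_i^*$ commutes with rotations. Within one summand, different block rows carry inequivalent irreducible representations $H_j$. By Schur's lemma, this operator is block diagonal and scalar on each block row. Taking traces and using (23) bounds that scalar by a constant times the left side of (24). The same argument applies to the columns.

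It remains to choose the sets $\mathcal W_\ell$.

*Degrees $\ell<L_*/4$.* Take all the blocks in (7). For $j\le L_*/4$, every admissible $k$ is present. Equations (2) and (18) give
$$S_\ell\gtrsim L_*^{-2}\sum_{j\le L_*/4}(2j+1)\gtrsim1.$$
They also bound (24) by a constant times $L_*^{-2}\sum_{k<L_*}(2k+1)=1$. The columns are treated in the same way.

*Degrees $\ell\ge L_*/4$.* Write $\nu=d(\ell)+\mu(\ell)$. Since $d(\ell)\le2\ell$ and $\mu(\ell)\le L_*\le4\ell$, we have $\nu\le6\ell$. Let $\mathcal I$ be the set of integers within $\nu/6$ of $\ell$. There are two cases.

- If $d(\ell)\ge\mu(\ell)$, choose $\epsilon\in\{+,-\}$ with $d_\epsilon(\ell)=d(\ell)$. Then $\mathcal I$ lies in the piece containing $\ell$.
- If $d(\ell)<\mu(\ell)$, choose $\epsilon=0$. Every offset $s\le\nu/6$ is less than $\mu(\ell)$ and at most $\ell$. By convexity, $|\varphi(\ell\pm s)-\varphi(\ell)|\le1$.

In both cases, $\mathcal I\subset[0,L-1]$, and $\varphi$ is within $1$ of an affine function on $\mathcal I$.

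Let $|p-\ell|\le\nu/10$. Apply (16) with $u=\min(p,\ell)$, $q=\max(p,\ell)$ and $w=\max\mathcal I$. Here $w-q+1\ge\nu/15$ and $\mu(u)\le2\nu$. It follows that $\mu(p)\asymp\mu(\ell)$.

In the first case, $d_\epsilon(p)+\mu(p)$ differs from $\nu$ by at most $\nu/5$. In the second case, $d(p)\le\frac65\mu(\ell)\le2\mu(p)$ and $\nu\asymp\mu(\ell)$. Thus, in both cases,
$$\beta_\epsilon(p)\asymp\nu^{-1/2}\mu(\ell)^{-1/4},\qquad|p-\ell|\le\nu/10. \tag{25}$$

Let $r$ be the parity of $\ell$. Take $\mathcal W_\ell$ to consist of the blocks of $\mathcal D^{\epsilon,r}$ with
$$p=\ell-4a,\qquad q=\ell+4a+4b,$$
where $a$ and $b$ are integers satisfying $0\le a\le\nu/100$ and $0\le b\le\mu(\ell)/100$.

Both $p$ and $q$ lie within $\nu/10$ of $\ell$. Moreover, $u=\ell+2b$ and
$$0\le k-j=4a+2b+r\le0.36\,\ell+1.$$
Hence $E_1\ge0.64\,\ell$, and the triple $(j,k,\ell)$ is admissible. The quantities $E_1$, $E_2$, $j+1$, $k+1$ and $u+1$ are all comparable to $\ell$. Both exponential factors in (19) are comparable to one, because $p,q,u\in\mathcal I$ and $2b<\mu(\ell)$. Equations (20) and (25) now give
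$$V_{pq}(\ell)\asymp\frac1{\nu\sqrt{\mu(\ell)}\sqrt{b+1}}. \tag{26}$$
Summing over $a$ and $b$ proves (23).

Finally, fix a block row $p$. For a given $\ell$, each value of $b$ occurs at most once in that row. By (26), the contribution of $\ell$ to (24) is $O(1/\nu(\ell))$, where $\nu(\ell)=d(\ell)+\mu(\ell)$. It vanishes unless $|p-\ell|\le\nu(\ell)/10$.

The function $\nu$ is 2-Lipschitz, so all contributing degrees satisfy $\nu(\ell)\asymp\nu(p)$, and there are $O(\nu(p))$ of them. This proves (24). The same argument with $q$ in place of $p$ handles the columns. ∎
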